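\documentclass{article}
\usepackage{amsmath}
\def\bx{{\bf x}}
\def\bp{{\bf p}}
\def\om{\omega}
\def\tr{\mathop{\rm tr}}
\def\la{\langle}
\def\ra{\rangle}

\title{Sharp uncertainty relations and minimal momentum uncertainties
of a quantum test particle in a curved space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Right translations of the geodesic multiplication of points define momentum
operators whose commutators with the normal coordinates depend on the curvature.
Uncertainty relations of this kinematic algebra are derived without any
expansion and with the best possible constants. If the curvature of a
space-time is bounded below by that of the anti-de Sitter space of radius
$1/\kappa$, then $\Delta p_0\ge\hbar\kappa/2$. On every complete simply connected
space section with curvature at most $-\kappa^2$ we obtain
$(\Delta x)^2(\Delta p)^2\ge\hbar^2(9/4+\kappa^2(\Delta x)^2)$ and
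$\Delta p_1\Delta p_2\Delta p_3\ge(\hbar\kappa/\sqrt3)^3$, although no single
component has a minimal uncertainty. As an example, the algebra of an arbitrary
exact plane wave is found in closed form. For a weak periodic wave the minimal
momentum uncertainty turns out to be linear in the amplitude, which corrects the
square-root law proposed earlier.
\end{abstract}

\section{Introduction}

In the Minkowski space-time the components of momentum generate commuting
translations, and all of them can be made as sharp as we please. A generic
curved space-time has no such translations, and Kempf \cite{Kempf} suggested
that curvature should therefore cause a nonzero minimal uncertainty of momentum.

The suggestion can be tested in a definite model. Points near a chosen point $e$
can be multiplied geodesically \cite{loops}, and the infinitesimal right
translations $R_k=R^i_k(x)\partial_i$ of this product supply momentum operators
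\cite{KOP,KO} with
$$
[\bx^i,\bx^k]=0,\qquad [\bx^i,\bp_k]=i\hbar R^i_k(x),
$$
where $x^i$ are the Riemann normal coordinates. Kempf arrived at the same
commutators from Synge's world function. Kuusk and \"Ord \cite{KO} calculated the
algebra for a plane wave of frequency $\om$, to first order in its amplitude $A$.
They proposed the minimal uncertainty $(\Delta p_u)_{min}=\hbar\om\sqrt{DA/6}$ for
a light-cone component, with an undetermined constant $D$.

Such relations are now called extended uncertainty principles. They have been
derived in the (anti-)de Sitter space \cite{Mignemi}. In other backgrounds the
variance of position has usually been replaced by the radius of a ball confining
the particle, which leads to curvature expansions \cite{Wagner} or to Dirichlet
eigenvalues of the Laplacian \cite{Schurmann}. Sharp inequalities for the
Dirichlet integral are also known on negatively curved manifolds
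\cite{McKean,Kristaly,BGGP,KKPZ}. They do not apply to the operators $\bp_k$,
since in variable curvature neither $\sum\bp_k^2$ nor its principal part is the
Laplacian. We know of no sharp bound for the variances of $\bp_k$ in a background
of variable curvature.

In the present paper we obtain such bounds. We compare the matrix $R^i_k$ with
its counterpart in a model space (Sec.~2) and convert the comparison into
inequalities for variances. In a space-time whose curvature is bounded below by
that of the anti-de Sitter space of radius $1/\kappa$, the time component of
momentum satisfies (Sec.~3)
\begin{equation}
\Delta p_0\ge\hbar\kappa/2. \label{energy}
\end{equation}
On a complete simply connected space section with sectional curvature at most
$-\kappa^2$, the total variances of position and momentum satisfy (Sec.~4)
\begin{equation}
(\Delta x)^2(\Delta p)^2\ge\hbar^2\Bigl(\frac94+\kappa^2(\Delta x)^2\Bigr).
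\label{eup}
\end{equation}
If this curvature bound holds only within a distance $\rho$ of $e$, and the
curvature is nonpositive elsewhere, there is still a minimal volume in the
momentum space,
\begin{equation}
\Delta p_1\,\Delta p_2\,\Delta p_3\ge\bigl(\hbar\mu/\sqrt3\bigr)^3,\qquad
\mu=\kappa\tanh\kappa\rho. \label{volume}
\end{equation}
None of these bounds can be improved.

As an example, we solve the problem for a plane wave of arbitrary strength,
profile and polarization (Sec.~5). For a weak periodic vacuum wave of energy
density $\varepsilon$ the minimal uncertainty is
$\hbar\sqrt{\pi G\varepsilon}$ to leading order (we put $c=1$). For the wave of
Ref.~\cite{KO} this is $\hbar A\om/(4\sqrt2)$. Finally, we comment on the scope of
the results (Sec.~6).

\section{Geodesic translations and the world function}

Let $V$ be a smooth Riemannian manifold or a space-time of signature $(-+++)$.
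Let $x^i$ be normal coordinates in an orthonormal frame at $e$, with indices
lowered by the metric $g$ at $e$. By $V_e$ we denote any star-shaped domain of
these coordinates in which no radial geodesic segment contains a pair of conjugate
points. Convex normal neighbourhoods are of this kind. For $x\in V_e$ and $y$ near
$e$ the geodesic product and its right translation matrix are
\begin{equation}
x\cdot y=\exp_y\bigl(\tau^e_y\exp_e^{-1}x\bigr),\qquad
R^i_k(x)=\frac{\partial(x\cdot y)^i}{\partial y^k}\Big|_{y=e},
\end{equation}
where $\tau^e_y$ is the parallel transport along the geodesic from $e$ to $y$.

The world function $\sigma(y,z)$ has the gradient $-\exp_y^{-1}z$ in its first
argument. Therefore $(\nabla\sigma)(y,x\cdot y)=-\tau^e_y\exp_e^{-1}x$.
Differentiating covariantly at $y=e$ we recover Kempf's expression \cite{Kempf},
\begin{equation}
R_{ik}(x)=\nabla_i\nabla_k\sigma(e,x), \label{hess}
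\end{equation}
with both derivatives acting on the first argument. Moreover,
$x\cdot(tx)=(1+t)x$ for small $t$. Hence
\begin{equation}
R_{ik}=R_{ki},\qquad R^i_kx^k=x^i,\qquad R_k(x_ix^i)=2x_k. \label{sym}
\end{equation}

Let us recall the Riccati comparison argument, which works in any signature
\cite{AH}. Let $z(t)$, $0\le t\le1$, be the radial geodesic running from $x$ to
$e$, and let ${\cal K}w={\rm Riem}(w,\dot z)\dot z$ be the tidal operator in a
parallel frame. The Jacobi matrix solves $\ddot J+{\cal K}J=0$, $J(0)=0$,
$\dot J(0)=1$. The self-adjoint operator
$X=\dot JJ^{-1}=t^{-1}\nabla\nabla\sigma(z(t),x)$ satisfies
$$
\dot X+X^2+{\cal K}=0,\qquad X=t^{-1}+O(t),\qquad X(1)=R(x).
$$
Let $\hat X$ and $\hat R=\hat X(1)$ be built in the same way from another bounded
self-adjoint $\hat{\cal K}$, and suppose that $\hat X$ is regular on $(0,1]$. Put
$E=(X+\hat X)/2$ and ${\cal D}=\hat X-X$, so that
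$\dot{\cal D}+E{\cal D}+{\cal D}E={\cal K}-\hat{\cal K}$. If $\dot w=Ew$, then
$w=O(t)$ and $\frac{d}{dt}g(w,{\cal D}w)=g(w,({\cal K}-\hat{\cal K})w)$.
Consequently, for an arbitrary $w(1)$,
\begin{equation}
g\bigl(w(1),(\hat R-R)w(1)\bigr)
=\int_0^1g\bigl(w,({\cal K}-\hat{\cal K})w\bigr)\,dt. \label{compare}
\end{equation}
For the constant curvature $-\kappa^2$ the model matrix is
\begin{equation}
\hat R_{ik}=\lambda g_{ik}+(1-\lambda)\frac{x_ix_k}{s},\qquad s=x_ix^i,\qquad
\lambda=\kappa\sqrt s\,\coth\kappa\sqrt s. \label{model}
\end{equation}
It is analytic for $s>-\pi^2/\kappa^2$.

\section{Kinematics and the minimal uncertainty of energy}

Variances require symmetric operators. On $L^2(V_e,dx)$ we therefore use the
ordering of Ref.~\cite{Kempf},
\begin{equation}
\bp_k=-i\hbar\Bigl(R^i_k\partial_i+\frac12\partial_iR^i_k\Bigr),\qquad
[f(\bx),\bp_k]=i\hbar R_kf. \label{p}
\end{equation}
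This is $-i\hbar$ times the Lie derivative of the half-density $\psi|dx|^{1/2}$.
The formula thus keeps its form in any coordinates, and the choice of measure is
immaterial. By states we mean normalized smooth functions with compact support in
$V_e$, and their limits in the graph norm of the operators $\bx^i,\bp_k$.
Variances are continuous in this norm, so it suffices to prove inequalities for
compact support.

Let $q_k=\la\bp_k\ra$ and let $f$ be a real, locally Lipschitz function. Expanding
the square and using (\ref{p}), we get for each $k$
\begin{equation}
(\Delta p_k)^2=\|(\bp_k-q_k-i\hbar f)\psi\|^2+\hbar^2\la R_kf-f^2\ra.
\label{basic}
\end{equation}
Completing a square in this way is familiar from Hardy-type inequalities
\cite{KKPZ}. The task is to find functions $f$ for which the last term is
controlled by (\ref{compare}).

There is also a simple upper bound. By (\ref{sym}) the $k$-th coordinate axis is an
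integral curve of $R_k$, parametrized by $x^k$. Every compact segment of it has a
tubular neighbourhood with coordinates $(t,w)$ in which $R_k=\partial_t$, and so
$\bp_k=-i\hbar\partial_t$. Suppose that $V_e$ contains an open segment of the axis
of length $T$. Taking product states $\chi(t)\eta(w)$ with $\chi$ close to a half
period of a sine, we find
\begin{equation}
\inf\Delta p_k\le\pi\hbar/T. \label{box}
\end{equation}

Let us now consider a space-time in which, for some $\kappa>0$ and all tangent
vectors $n,w$,
\begin{equation}
g\bigl({\rm Riem}(w,n)n,w\bigr)\ge-\kappa^2\bigl(g(n,n)g(w,w)-g(n,w)^2\bigr).
\label{AHcond}
\end{equation}
This is the curvature bound of Andersson and Howard \cite{AH}. It holds, for
instance, in every Robertson--Walker space-time with $\Lambda=-3\kappa^2$ whose
density and pressure obey $\varrho\ge0$, $\varrho+3P\ge0$. Indeed, by the Friedmann
equations the difference of the two sides is then
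$\frac{4\pi G}{3}(\varrho+3P)|B_1|^2+\frac{8\pi G}{3}\varrho|B_2|^2$, where $B_1$ and
$B_2$ are the time-space and space-space parts of $n\wedge w$.

Under (\ref{AHcond}) the tidal operator of a unit timelike vector is at least
$\kappa^2$ on its orthogonal complement. A timelike geodesic segment of length
$\pi/\kappa$ therefore contains conjugate points, so $s>-\pi^2/\kappa^2$ on $V_e$.
Equation (\ref{compare}) gives $R_{00}\le\hat R_{00}$, and with (\ref{sym}) we have
$$
R_0x^0\ge\lambda-(1-\lambda)\frac{(x^0)^2}{s},\qquad R_0s=-2x^0 .
$$
Let us introduce the smooth functions
$$
Z=\cosh\kappa\sqrt s,\qquad Y=\kappa x^0\nu(s),\qquad
\nu=\frac{\sinh\kappa\sqrt s}{\kappa\sqrt s}>0 .
$$
Since $\lambda=Z/\nu$, $dZ/ds=\kappa^2\nu/2$ and $d\nu/ds=(Z-\nu)/2s$, it follows that
\begin{equation}
R_0Z=-\kappa Y,\qquad R_0Y\ge\kappa Z .
\end{equation}
In the region $Z>0$ we put $\alpha=\arctan(Y/Z)$. Then
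$$
R_0\alpha=\frac{Z\,R_0Y-Y\,R_0Z}{Y^2+Z^2}\ge\kappa .
$$
In the region $Z\le0$ the vector $x$ is timelike, and its length $\tau=\sqrt{-s}$
satisfies $\pi/2\le\kappa\tau<\pi$. There we put $\alpha=\kappa\tau\,{\rm sgn}\,x^0$,
so that $R_0\alpha=\kappa|x^0|/\tau\ge\kappa$. The two definitions match at $Z=0$.

Thus $\alpha$ is locally Lipschitz, $|\alpha|<\pi$, and $R_0\alpha\ge\kappa$ almost
everywhere. The function $f=\frac\kappa2\tan\frac\alpha2$ satisfies
$R_0f-f^2\ge\kappa^2/4$, and (\ref{basic}) gives the first result.

{\it Under the condition (\ref{AHcond}), the bound $\Delta p_0\ge\hbar\kappa/2$ holds
for every point $e$, every orthonormal frame at $e$ and every state on $V_e$.}

In the anti-de Sitter space we can take $V_e=\{s>-\pi^2/\kappa^2\}$. Then
(\ref{box}) with $T=2\pi/\kappa$ shows that the constant is the best possible.

\section{Uncertainty relations on a negatively curved space section}

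A totally geodesic spacelike hypersurface $\Sigma$ through $e$, such as a slice of
a static space-time, is closed under the geodesic multiplication. The three
spatial positions and momenta then act on wave functions on $\Sigma$. On any other
slice the same construction can be carried out with its intrinsic metric. Let us
therefore take for $V$ a complete simply connected Riemannian three-manifold
$\Sigma$ of nonpositive curvature, with $V_e=\Sigma$. We denote
$$
(\Delta x)^2=\sum_k(\Delta x^k)^2,\qquad (\Delta p)^2=\sum_k(\Delta p_k)^2,\qquad
r=|x|,\qquad\theta=x/r .
$$
By (\ref{sym}), $R=\theta\theta^T+R_\perp$, where $R_\perp$ acts in the plane
orthogonal to $\theta$.

Suppose that the sectional curvature at distance $r$ from $e$ is at most
$-k(r)\le0$. Let $C,S$ solve $\xi''=k\xi$ with $C(0)=S'(0)=1$, $C'(0)=S(0)=0$. The
solution vanishing at the distance $r$ is $C-bS$, with $b=C(r)/S(r)$. Hence
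(\ref{compare}) yields, in the transverse plane,
\begin{equation}
R_\perp\ge r\,b(r),\qquad b=C/S,\qquad b'=-1/S^2. \label{Rperp}
\end{equation}
For smooth $k$ equality holds in the metric $dr^2+S^2d\theta^2$. In that metric
$\partial_iR^i_k=2(1/r-b)\theta_k$, and on radial functions
\begin{equation}
\bp_k\frac{\chi(r)}{r}=-i\hbar\,\theta_k\frac{\chi'-b\chi}{r}. \label{radial}
\end{equation}

Let us first assume that the curvature is at most $-\kappa^2<0$ everywhere, and put
$$
b=\kappa\coth\kappa r,\qquad \ell=b-\frac1r,\qquad \gamma=\frac1{rb}.
$$
For $r>0$ these functions satisfy
\begin{equation}
0<\ell<\kappa<b,\qquad 0<\gamma<1,\qquad b(1-\gamma)=\ell,\qquad
\ell'+2b\ell-\ell^2=\kappa^2. \label{ids}
\end{equation}
Given a state, we denote $m=\la x\ra$ and $\beta=3/(2(\Delta x)^2)$. The algebra is
not invariant under shifts of $x$, so the mean $m$ cannot be removed. We
distinguish two cases.

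If $|m|>1/\kappa+\kappa/\beta$, Robertson's inequality suffices. Since
$\tr R\ge1+2\kappa r$ and $\la r\ra\ge|m|$, we get
$$
\Delta x\,\Delta p\ge\sum_k\Delta x^k\Delta p_k\ge\frac\hbar2\la\tr R\ra
>\hbar\Bigl(\frac32+\frac23\kappa^2(\Delta x)^2\Bigr).
$$
Squaring gives (\ref{eup}) with strict inequality.

If $|m|\le1/\kappa+\kappa/\beta$, we write $m=m_\parallel\theta+m_\perp$ and introduce the
vector field
\begin{equation}
f=\bigl(\ell+\beta(r-m_\parallel)\bigr)\theta-\beta\gamma m_\perp
=\phi\,\theta-\beta\gamma m,\qquad
\phi=\ell+\beta r-\beta(1-\gamma)m_\parallel. \label{field}
\end{equation}
It is smooth at the origin, because $\ell/r$, $\gamma$ and $(1-\gamma)/r^2$ are smooth
functions of $r^2$. By (\ref{ids}) and the assumption on $m$, for $r>0$,
$$
\phi\ge\ell+\beta r-\frac{\beta|m|\ell}{b}
\ge\ell\Bigl(1-\frac\kappa b\Bigr)+\beta\Bigl(r-\frac{\ell}{\kappa b}\Bigr)>0 .
$$
The radial diagonal entry of the matrix $\partial_if_k$ is $\ell'+\beta$, by the first
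form of $f$. Its transverse block is $\phi/r$ times the unit matrix, by the second
form. The mixed entries do not contribute to the contraction with $R$, so
$$
\sum_kR_kf_k=\ell'+\beta+\frac\phi r\tr R_\perp .
$$
Furthermore,
\begin{align*}
2b\phi&=2b\ell+2\beta+2\beta\ell\,(r-m_\parallel),\\
|f|^2&=\ell^2+2\beta\ell\,(r-m_\parallel)+\beta^2(r-m_\parallel)^2+\beta^2\gamma^2|m_\perp|^2 .
\end{align*}
Using the last identity in (\ref{ids}) we arrive at
\begin{align}
\sum_k(R_kf_k-f_k^2)={}&\kappa^2+3\beta-\beta^2|x-m|^2\nonumber\\
&+\beta^2(1-\gamma^2)|m_\perp|^2+\frac\phi r\,(\tr R_\perp-2rb). \label{W}
\end{align}
Both terms in the second line are nonnegative. Summing (\ref{basic}) over $k$ with
$f=f_k$, we obtain
$$
(\Delta p)^2\ge\hbar^2\bigl(\kappa^2+3\beta-\beta^2(\Delta x)^2\bigr)
=\hbar^2\Bigl(\kappa^2+\frac9{4(\Delta x)^2}\Bigr),
$$
which is (\ref{eup}).

Let us find the cases of equality. In the hyperbolic space the normalized
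Gaussian $\psi\propto e^{-\beta r^2/2}$ is a state, as a radial cut-off and
$R_kr=\theta_k$ show. It has $m=0$ and $(\Delta x)^2=3/2\beta$. By (\ref{radial}) it
satisfies $(\bp_k-i\hbar f_k)\psi=0$, so it saturates (\ref{eup}).

Conversely, a saturating state must belong to the second case. For a limit of
compactly supported states the sum of the identities (\ref{basic}) survives as the
inequality $\ge$. This follows from Fatou's lemma, since $f$ grows at most linearly
and the second line of (\ref{W}) is nonnegative. Equality in (\ref{eup}) thus forces
$(\bp_k-q_k-i\hbar f_k)\psi=0$ for all $k$. As $R$ is invertible, $\nabla\psi$ is a
smooth vector field times $\psi$, so $\psi$ is smooth and has no zeros. The second
line of (\ref{W}) must then vanish identically. This gives $m=0$ and $R=\hat R$.

By (\ref{compare}) all radial curvatures now equal $-\kappa^2$. The Jacobi fields
issuing from $e$, and hence the metric, are those of the hyperbolic space. Writing
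$\psi=e^{-\beta r^2/2}\varphi$ we have $R_k\varphi=iq_k\varphi/\hbar$, and so
$[R_j,R_k]\varphi=0$. In the hyperbolic space
$[R_j,R_k]=\kappa^2(x_j\partial_k-x_k\partial_j)$, which makes $\varphi$ radial. Then
$\theta_k\varphi'=iq_k\varphi/\hbar$ for all $\theta$, so $q_k=0$ and $\varphi$ is constant.

{\it If the curvature of $\Sigma$ is at most $-\kappa^2$, the relation (\ref{eup}) holds
for every $e$ and every state. Equality holds exactly when $\Sigma$ is the hyperbolic
space of curvature $-\kappa^2$ and $\psi$ is an isotropic Gaussian
${\rm const}\cdot e^{-\beta r^2/2}$.}

The relation is therefore optimal for every value of $\Delta x$. In constant
curvature, and for $m=0$, it also follows from the radial Schr\"odinger equation
(cf.\ the inequalities for the shifted Laplacian in \cite{BGGP}). The new point is
that it holds for true variances in any variable curvature below the bound.

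Let us now assume only that the curvature is at most $-\kappa^2$ for $r\le\rho$, where
$0<\rho\le\infty$. We apply (\ref{Rperp}) with $k=\kappa^2$ for $r\le\rho$ and $k=0$
beyond. The function $b$ decreases to $\mu=\kappa\tanh\kappa\rho$, so $R_\perp\ge\mu r$.
For a compactly supported state consider the real symmetric matrices
$$
\Pi_{jk}={\rm Re}\,\la(\bp_j-q_j)(\bp_k-q_k)\ra,\qquad H=\la\theta\theta^T\ra,\qquad
F_{jk}=\la R_k\theta_j\ra=\la(R_\perp)_{jk}/r\ra .
$$
We have $H>0$, $\tr H=1$ and $F\ge\mu(1-H)$. Robertson's inequality for $\xi^T\bp$ and
$\eta^T\theta$ implies
$$
(\xi^T\Pi\xi)(\eta^TH\eta)\ge\frac{\hbar^2}4(\eta^TF\xi)^2 .
$$
To justify it at the origin, replace $\theta$ by $x/\sqrt{r^2+\epsilon^2}$, whose
derivatives are bounded by the locally integrable function $1/r$, and let
$\epsilon\to0$. The choice $\eta=H^{-1}F\xi$ gives $\Pi\ge\frac{\hbar^2}4FH^{-1}F$. Hence
\begin{equation}
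\det\Pi\ge\Bigl(\frac{\hbar^2\mu^2}4\Bigr)^3\,\frac{\det(1-H)^2}{\det H}. \label{det}
\end{equation}
The last ratio, and the estimate leading to it, are familiar from the barycentre
method of Besson, Courtois and Gallot \cite{BCG}. In three dimensions their
algebraic lemma is elementary. Let $e_1=1,e_2,e_3$ be the elementary symmetric
functions of the eigenvalues of $H$. The inequalities $e_1e_2\ge9e_3$ and
$e_2^2\ge3e_1e_3$ give
$$
\det(1-H)^2=(e_2-e_3)^2\ge\frac{64}{81}e_2^2\ge\frac{64}{27}\det H .
$$
Thus $\det\Pi\ge(\hbar^2\mu^2/3)^3$. The determinant of a positive matrix does not
exceed the product of its diagonal entries, and we have the third result.

{\it If the curvature of $\Sigma$ is nonpositive, and at most $-\kappa^2$ within the
distance $\rho$ of $e$, then (\ref{volume}) holds for every state and every orthonormal
frame at $e$. In particular, $\Delta p\ge\hbar\mu$.}

To see that the constant is optimal, take a smooth $k$ which equals $\kappa^2$ for
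$r\le\rho$ and decreases to zero at $r=\rho+\delta$. The metric $dr^2+S^2d\theta^2$
satisfies the assumptions, since $S'\ge1$. Let $\chi=\chi_0(r/N)$, with real $\chi_0$
supported in $(1,2)$. By (\ref{radial}), as $N\to\infty$ each $\Delta p_k$ tends to
$\hbar b(\infty)/\sqrt3$. Here $b(\infty)=C'(\rho+\delta)/S'(\rho+\delta)$, which tends to
$\mu$ as $\delta\to0$. For $\rho=\infty$ the hyperbolic space serves.

For finite $\rho$ these manifolds have polynomial volume growth, so the spectrum of
their Laplacian starts at zero. The minimal uncertainty is produced by the
curvature near $e$ and is not a spectral gap of $\Sigma$. Note also that
$\inf\Delta p_k=0$ for each single $k$, by (\ref{box}) with $T=\infty$. The components
can be made sharp separately, but not together.

\section{An example: quantum kinematics in the background of an exact plane wave}

In Brinkmann coordinates the metric of a plane wave is
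\begin{equation}
ds^2=-d\bar u\,d\bar v+\bar y^TM(\bar u)\bar y\,d\bar u^2+d\bar y^Td\bar y .
\end{equation}
Here $M$ is any smooth symmetric $2\times2$ matrix on the real line, and the wave is
a vacuum solution if $\tr M=0$. We take $e$ at the origin and use the normal
coordinates $u=x^0-x^1$, $v=x^0+x^1$, $y=(x^2,x^3)^T$.

The geodesics of this metric are well known \cite{Penrose,HD}. Along them $\bar u$ is
an affine function of the parameter. When it is not constant, $\bar y$ solves
$\xi''=M\xi$ as a function of $\bar u$. Let $C,S$ now be the matrix solutions with
$C(0)=S'(0)=1$, $C'(0)=S(0)=0$. Finding $\bar v$ from the constancy of the norm of the
tangent vector, we get the exponential mapping
\begin{equation}
\bar u=u,\qquad \bar y=\frac{S(u)}u\,y,\qquad \bar v=v+\frac{y^T(S^TS'-u)y}{u^2}.
\label{exp}
\end{equation}
Let $u_-<0<u_+$ be the nearest nonzero roots of $\det S$, or $\mp\infty$ if there are
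none. The mapping (\ref{exp}) is a diffeomorphism on the slab $u_-<u<u_+$ and is
singular on its boundary. This slab is the largest possible $V_e$.

The connection coefficients vanish at $\bar y=0$. To first order, a right
translation therefore shifts the initial point of the geodesic and keeps the
components of its initial velocity. A shift in $\bar v$ is an isometry. Put
$$
K=uS^{-1}C=1+u^2Q(u),
$$
where $Q$ is smooth on $(u_-,u_+)$ and $Q(0)=M(0)/3$. A transverse shift $\zeta$ gives
$\delta u=0$ and $\delta\bar y=C\zeta$, so $\delta y=K\zeta$. By (\ref{sym}), $K$ and $Q$ are
symmetric.

A shift $\epsilon$ in $\bar u$ replaces $S$ by $S-\epsilon C$, and the end point moves to
$u+\epsilon$. Thus $\delta u=\epsilon$ and $\delta\bar y=\epsilon(S'-C)y/u$. Comparison with
(\ref{exp}) gives $\delta y=\epsilon(1-K)y/u$. The $v$-components follow from the last
identity in (\ref{sym}), with $x_ix^i=y^Ty-uv$. With transverse indices $a,b$ the
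result is
\begin{align}
R_v&=\partial_v,\nonumber\\
R_a&=(\delta_{ab}+u^2Q_{ab})\partial_b+2u(Qy)_a\partial_v,\label{Rwave}\\
R_u&=\partial_u-u(Qy)_a\partial_a-2y^TQy\,\partial_v.\nonumber
\end{align}
Together with (\ref{p}) these fields give all the commutators $[\bx,\bp]$ exactly.
The Wronskian identity $(S^{-1}C)'=-S^{-1}(S^{-1})^T$ shows that their only
nonvanishing brackets are
$$
[R_u,R_a]=\bigl(S^{-1}(CC^T-1)(S^{-1})^T\bigr)_{ab}\,(u\partial_b+2y_b\partial_v).
$$

Let us straighten the field $R_u$. We solve the linear equations
$$
\Phi'=-uQ\Phi,\qquad\Gamma'=2\Phi^TQ\Phi,\qquad\Phi(0)=1,\qquad\Gamma(0)=0
$$
and put $w=\Phi^{-1}y$, $\tilde v=v+w^T\Gamma w$. Then $R_uw=0$ and $R_u\tilde v=0$. In the
global coordinates $(u,\tilde v,w)$ of the slab we have
$$
R_u=\partial_u,\qquad R_v=\partial_{\tilde v},\qquad
R_a=f_{ab}(u)\frac{\partial}{\partial w_b}+\tilde f_{ab}(u)w_b\,\partial_{\tilde v},
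$$
with smooth $f_{ab},\tilde f_{ab}$. All four fields are divergence-free, and in particular
$\bp_u=-i\hbar\partial_u$.

Wirtinger's inequality, applied to $e^{-iq_uu/\hbar}\psi$ at fixed $\tilde v,w$, gives
$\Delta p_u\ge\pi\hbar/(u_+-u_-)$. Conversely, consider the states
$\chi(u)\eta(\tilde v/N^2,w/N)$ with real, compactly supported $\chi,\eta$. They have
$\Delta p_u=\hbar\|\chi'\|/\|\chi\|$, while the other three uncertainties tend to zero as
$N\to\infty$. We conclude the following.

{\it In every plane wave}
\begin{equation}
(\Delta p_u)_{min}\equiv\inf\Delta p_u=\frac{\pi\hbar}{u_+-u_-}, \label{floor}
\end{equation}
{\it and this value can be approached with $\Delta p_v$, $\Delta p_2$, $\Delta p_3$ all
tending to zero.}

It remains to locate $u_\pm$. By Jacobi's criterion, $T<u_+$ holds exactly when the form
$$
I_T(\xi)=\int_0^T(|\xi'|^2+\xi^TM\xi)\,du,\qquad\xi(0)=\xi(T)=0,
$$
is positive definite. The same criterion applies to $u_-$.

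Let $M\ne0$ be periodic and traceless. We sum $I_T/T$ over the two columns of
$(1-\epsilon M)\sin(\pi u/T)$. As $T\to\infty$ the sum tends to
$-\epsilon\,\overline{\tr M^2}+O(\epsilon^2)$, where the bar denotes the mean over a period.
This is negative for small $\epsilon>0$. Hence $u_\pm$ are finite, and every periodic
vacuum wave has a positive minimal uncertainty.

Consider now a weak wave with the TT-perturbation $h(u)=Ah_0(\om u)$. Here $h_0$ is a
fixed, smooth, nonconstant, periodic, symmetric and traceless matrix. The exact
vacuum wave with the same tidal field has $M=h''/2$. Put $B=h/2$. Since $B'$ is a
symmetric traceless $2\times2$ matrix, $B'^2$ is the scalar $n(u)=\frac18\tr h'^2$. Denote
its mean by $\Omega^2$, so that $\Omega$ is proportional to $A\om$. Integration by parts gives
$$
I_T(\xi)=\int_0^T\bigl(|\xi'-B'\xi|^2-n|\xi|^2\bigr)du .
$$
We substitute $\xi=(1+B)\zeta$, which yields $\xi'-B'\xi=(1+B)\zeta'-B'B\zeta$. For
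$T\le2\pi/\Omega$ the $L^2$ norms obey $\Omega\|\zeta\|\le2\|\zeta'\|$. Moreover $B=O(A)$,
$B'B=O(A\Omega)$ and $n=O(\Omega^2)$. The periodic primitive of $n-\Omega^2$ is $O(A\Omega)$, so
one more integration by parts gives $\int(n-\Omega^2)|\zeta|^2du=O(A)\|\zeta'\|^2$.
Altogether, uniformly in $\zeta$ and $T\le2\pi/\Omega$,
$$
I_T=(1+O(A))\|\zeta'\|^2-\Omega^2\|\zeta\|^2 .
$$
It follows that $u_+=(\pi/\Omega)(1+O(A))$, and likewise for $-u_-$. This is the focusing
by Isaacson's effective energy density \cite{Isaacson},
$\varepsilon=\overline{\tr h'^2}/32\pi G=\Omega^2/4\pi G$. Equation (\ref{floor}) becomes
\begin{equation}
(\Delta p_u)_{min}=\hbar\sqrt{\pi G\varepsilon}\;(1+O(A)).
\end{equation}
For $h=A\cos\om u\,{\rm diag}(1,-1)$ we have $\Omega^2=A^2\om^2/8$, and therefore
\begin{equation}
(\Delta p_u)_{min}=\frac{\hbar A\om}{4\sqrt2}\,(1+O(A)). \label{mono}
\end{equation}

Let us compare this with Ref.~\cite{KO}. The first-order commutators $[\bx,\bp]$ found
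there are those of (\ref{Rwave}) with
$$
Q=A\,\frac{\sin\om u-\om u}{\om u^3}\,{\rm diag}(1,-1).
$$
This matrix is regular for all $u$. The straightening argument then shows that the
first-order algebra has no minimal uncertainty at all. The proposed value
$\hbar\om\sqrt{DA/6}$ was obtained for zero means by putting $\Delta x^2\Delta u$ in place of
$|\la x^2u\ra|$ in Robertson's inequality, where $x^2$ is the transverse coordinate.
That product bounds the expectation from above and not from below. The states
approaching (\ref{mono}) can be chosen even in $u$ and $w$, so that these means vanish.
Hence the square-root law cannot hold with any $D>0$ independent of $A$. A minimal
uncertainty does exist, but it is smaller and appears only in the exact algebra.

\section{Some remarks about the minimal uncertainties}

We have found two ways in which curvature limits the sharpness of the geodesic
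momentum. In Secs.~3 and 5 geodesics are focused, and the domain of the algebra
ends at conjugate points. The bound then concerns a single component. It refers
to the states defined in Sec.~3 and does not exclude eigenvectors of self-adjoint
extensions lying outside this domain. In Sec.~4 geodesics diverge, there is no
boundary, and only the components taken together are restricted. In both cases the
lower bounds remain valid if real functions are added to $\bp_k$, because
(\ref{basic}) is unaffected. They are thus independent of the symmetric ordering
and of an external electromagnetic potential.

Truncated expansions give misleading minima. To lowest order, (\ref{eup}) takes the
customary form $\Delta x\Delta p\ge\frac32\hbar(1+\frac29\kappa^2(\Delta x)^2)$. Taken literally,
this would give the minimum $\sqrt2\,\hbar\kappa$ at a finite $\Delta x$. The exact bound on
$\Delta p$ decreases monotonically to $\hbar\kappa$ and never reaches it.

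All these statements are kinematical, since no wave equation has been imposed.
They also leave open the case of a general vacuum space-time, such as the
Schwarzschild one, whose tidal operator has eigenvalues of both signs. It would be
interesting to know whether an analogue of (\ref{floor}) holds there.

\end{document}
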